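# IRREDUCIBLE BIMODULES OVER SIMPLE JORDAN SUPERALGEBRAS WITH NONSEMISIMPLE EVEN PART

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible unital bimodules over all finite dimensional simple unital Jordan superalgebras with nonsemisimple even part, over an algebraically closed field of characteristic $p>3$.

## 1. Introduction

The finite dimensional simple Jordan superalgebras of characteristic zero were found by Kac [K] and Kantor [Ka]. Their irreducible bimodules are known; see [MZ3], [KS] and the references there. In characteristic $p>2$ the simple superalgebras with semisimple even part were listed in [RZ]. The remaining unital ones were determined by Martínez and Zelmanov [MZ1]. They are the Kantor doubles of brackets on the truncated polynomial superalgebras $B(m,n)$, and the Cheng–Kac superalgebras $JCK(B(m,0),d)$.

Bimodules in prime characteristic were studied in [T], [MSZ], [FS]. Among the superalgebras of [MZ1], only the doubles of Grassmann algebras (the case $m=0$) had, to my knowledge, been treated [FS].

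Here we settle the problem for all superalgebras of [MZ1] when $p>3$. We do not consider $p=3$, nonunital superalgebras, or one-sided bimodules (for the latter see [MZ2]).

The method comes from the classification of conformal $CK_6$-modules in [MZ4]. There an irreducible module is recovered from its top weight space, on which vector fields and currents act. The ideal of the diagonal is invariant and can be factored out, and Jordan bimodules are obtained through the Tits–Kantor–Koecher construction.

In characteristic $p$ the top space need not consist of tensor densities, and new families appear as soon as $m\ge2$. The parameter $\gamma$ below is the analogue of the central charge of $\widehat{K(4)}$ studied in characteristic zero in [MMZ].

## 2. Basic Definitions

The field $F$ is algebraically closed of characteristic $p>3$. Bimodules are unital and $\mathbf Z/2$-graded, and we classify them up to change of parity. Commutators are supercommutators.

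Let $J$ be a finite dimensional unital Jordan superalgebra, and let $L(u)$ be left multiplication by $u$ in its universal unital multiplication algebra. With the usual Koszul signs,

$$[L(u),L(vz)]=[L(uv),L(z)]+[L(uz),L(v)],\tag{2.1}$$

$$[[L(u),L(v)],L(z)]=L\big([L(u),L(v)]z\big),\tag{2.2}$$

$$L(u)L(v)L(z)+L(z)L(v)L(u)+L((uz)v)=L(uv)L(z)+L(uz)L(v)+L(vz)L(u).\tag{2.3}$$

Thus $\mathfrak g(J)=L(J)+[L(J),L(J)]$ is a finite dimensional Lie superalgebra. Since $p>0$, irreducible bimodules are finite dimensional.

An inner derivation that vanishes on $J$ is central in $\mathfrak g(J)$. On an irreducible bimodule it acts as a scalar if it is even. It acts as zero if it is odd, because its square is zero.

We use Peirce decompositions freely. We also use the fact that the radical of a finite dimensional Jordan algebra generates a nilpotent ideal in the multiplication algebra of any bimodule [J].

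**Lemma 2.1.** *Let $P$ be a finite dimensional irreducible module over a Lie superalgebra $\mathfrak a$. Let $B\subseteq \operatorname{End}P$ be a unital supercommutative subalgebra with $[\mathfrak a,B]\subseteq B$. Then $B$ is local. If $\chi$ is its character and a subspace $I\subseteq\ker\chi$ satisfies $[\mathfrak a,I]\subseteq I$, then $I=0$.*

**Proof.** For even $b\in B$ and $X\in\mathfrak a$ we have $[X,(b-\lambda)^k]=k[X,b](b-\lambda)^{k-1}$. So the generalized eigenspaces of $b$ are submodules, and $B$ is local. The space $IP$ is a submodule, and it is proper because $I$ is nilpotent. ∎

**Lemma 2.2.** *Suppose that $\mathfrak g=\mathfrak g(J)$ is $\mathbf Z$-graded, and that an element of $\mathfrak g_0$ defines a compatible grading $V=V_{-1}+V_0+V_1$ on every bimodule.*

*(i) If $V$ is irreducible and $V_1\neq0$, then $V_1$ is an irreducible $\mathfrak g_0$-module, and it determines $V$.*

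*(ii) For any $V$, each irreducible subquotient of the $\mathfrak g_0$-module $V_1$ is the top component of an irreducible subquotient of $V$.*

**Proof.** By the Poincaré–Birkhoff–Witt theorem, a $\mathfrak g_0$-submodule $V'\subseteq V_1$ generates a sub-bimodule with top component $V'$. This gives the irreducibility in (i). The module induced from an irreducible $\mathfrak g_0$-module, with $\mathfrak g_{>0}$ acting as zero, has a unique irreducible graded quotient. This finishes (i).

For (ii), let the subquotient be $V'/V''$. Factor the sub-bimodule generated by $V'$ by the sum of its sub-bimodules whose top components lie in $V''$. ∎

Finally, recall the Tits construction [Ti]. Choose a basis $E_0,E_\pm$ of $sl_2$ with $[E_0,E_\pm]=\pm E_\pm$ and $[E_+,E_-]=2E_0$. Let $\mathfrak D$ be the superalgebra of inner derivations of $J$. Then $\mathfrak L=sl_2\otimes J\oplus\mathfrak D$ is a Lie superalgebra with

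$$[E\otimes u,E'\otimes v]=[E,E']\otimes uv+2\operatorname{tr}(EE')[L(u),L(v)].$$

Conversely, let a Lie superalgebra containing $sl_2$ be graded by $\operatorname{ad}E_0$ with degrees $-1,0,1$. Then its component of degree $1$ is a Jordan superalgebra under $\frac12[[u,E_-],v]$. Applied to a semidirect product, this gives the following.

**(TKK)** *If $P=P_{-1}+P_0+P_1$ is a graded $\mathfrak L$-module on which $E_0\otimes1$ acts as the degree, then $P_1$ is a $J$-bimodule with $L(u)=E_0\otimes u$. The same holds for a subalgebra $J'\ni 1$ and a graded subalgebra of $\mathfrak L$ containing $sl_2\otimes J'$.*

## 3. Kantor Doubles and the Cheng–Kac Superalgebra

Let $A=B(m,n)=F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)\otimes\Lambda(\xi_1,\dots,\xi_n)$. Write $\mathfrak m$ for its maximal ideal and $a(0)$ for the residue of $a$. A derivation $\delta$ has a value $\delta(0)$ in $T=(\mathfrak m/\mathfrak m^2)^*$.

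*Identities involving elements of $A$ are written for even elements. The general case follows by the sign rule.*

Given a superskew bracket $\{\,,\}$ on $A$, the Kantor double $K(A)=A+Ax$, with $x$ odd, has the products $a\cdot bx=(ab)x$ and $ax\cdot bx=\{a,b\}$. Put

$$D(a)=\{a,1\},\qquad \pi(a,b)=\{a,b\}-D(a)b+aD(b).$$

By [KM], $K(A)$ is Jordan if and only if $D$ is a derivation, $\pi$ is a derivation in each argument, and

$$\sum_{\rm cyc}\{a,\{b,c\}\}=\sum_{\rm cyc}D(a)\{b,c\}.$$

On expansion, the last condition becomes the Jacobi identity for the contact bracket

$$[a,b]=\pi(a,b)+2D(a)b-2aD(b);$$

compare [CK]. These statements hold for any unital commutative associative superalgebra.

Consider the derivations

$$H_a=\pi(a,\cdot)-2aD,\qquad \partial_a=\pi(a,\cdot)-aD.$$

Each of these two families spans the same $A$-module $\mathfrak d$. It is a Lie superalgebra, since $[H_a,H_b]=H_{[a,b]}$. A $\mathfrak d$-stable ideal $I$ of $A$ gives an ideal $I+Ix$ of $K(A)$. So if $K(A)$ is simple, then $A$ has no nontrivial $\mathfrak d$-stable ideals. We write $\pi_0$ for the form induced by $\pi$ on $\mathfrak m/\mathfrak m^2$.

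**Definition 3.1.** A *contact module* is an $A$-module $M$ with operators $\rho(a)$, depending linearly on $a\in A$, such that

$$[\rho(a),\rho(b)]=\rho([a,b]),\qquad [\rho(a),b]=H_a(b),\qquad \rho(ab)=a\rho(b)+b\rho(a)-ab\rho(1).$$

These conditions say that $[a,v]=\rho(a)v$ extends the contact bracket to the split null extension $A+M$. Equivalently, $K(A+M)$ is Jordan. Hence $M+Mx$ is a $K(A)$-bimodule.

Next let $R=B(m,0)$ with $m\ge1$. Let $d:f\mapsto f'$ be a derivation of $R$ with no nontrivial stable ideals. The superalgebra $JCK(R,d)$ is a free $R$-module with even basis $1,w_1,w_2,w_3$ and odd basis $x,x_1,x_2,x_3$ (see [MZ1], [BEM]).

Its even part is an $R$-algebra with $w_1^2=w_2^2=-w_3^2=1$ and $w_iw_j=0$ for $i\ne j$. Elements of $R$ act by multiplying coefficients. The other products are

$$fw_i\cdot gx=f'g\,x_i,\qquad fw_i\cdot gx_j=-fg\,x_{i\times j},$$

$$fx\cdot gx=f'g-fg',\qquad fx_i\cdot gx=fg\,w_i,\qquad fx_i\cdot gx_j=0.$$

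Here $x_{i\times j}$ is skew in $i,j$, with $x_{1\times2}=x_3$, $x_{1\times3}=x_2$ and $x_{3\times2}=x_1$. The same table defines a Jordan superalgebra for any commutative algebra with a derivation.

Put $w=w_1$ and $y=x_1$. The subalgebra

$$G(R,d)=R+Rw+Rx+Ry$$

is the Kantor double of $R+Ry$. It has an automorphism $\tau$ that fixes $R+Rx$ and changes the sign on $Rw+Ry$.

We give $R$ the bracket $f'g-fg'$, and we write $Vir(f)=-\frac12\rho(f)$ in its contact modules. Let $\mathfrak s$ be the Lie algebra with basis $s_0,\dots,s_{m-1}$ and relations

$$[s_0,s_j]=-s_j,\qquad [s_i,s_j]=0\qquad(i,j\ge1).$$

For $\alpha\in F$ and an $\mathfrak s$-module $N$, set

$$M(\alpha,N)=R\otimes N,\qquad Vir(f)=f(d+\alpha)\otimes1+\sum_{j=0}^{m-1}d^{p^j}(f)\otimes s_j .$$

If $N=F$, with $s_0=\beta$ and the other $s_j$ zero, we write $M(\alpha,\beta)$. Proposition 4.2 shows that the $M(\alpha,N)$ with $N$ irreducible are exactly the irreducible contact $R$-modules. It also lists them and decides when two are isomorphic.

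By [MZ1], a finite dimensional simple unital Jordan superalgebra with nonsemisimple even part is either some $JCK(R,d)$, or a simple $K(B(m,n))$ with $(m,n)\ne(0,0),(0,1)$. We say that such a double has *type $G$* if $n=1$ and $\pi_0$ vanishes on the even part of $\mathfrak m/\mathfrak m^2$. Lemma 3.3 shows that it is then some $G(R,d)$. We ask:

*Which contact modules occur as the top of an irreducible bimodule, and do they account for all irreducible bimodules?*

**Theorem 3.1.** *Let $J$ be a finite dimensional simple unital Jordan superalgebra with nonsemisimple even part.*

*(1) Let $J=K(A)$, $A=B(m,n)$, not be of type $G$. Then $M\mapsto M+Mx$ is a bijection from irreducible contact $A$-modules to irreducible $J$-bimodules. These correspond bijectively to the irreducible modules $N$ over a solvable Lie algebra $\mathfrak h$ of dimension $m+1$, constructed in Section 4. The bimodule attached to $N$ has dimension $2^{n+1}p^m\dim N$.*

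*(2) Let $J=G(R,d)$. The irreducible bimodules are:*

- *the $V(M,\gamma)$, where $M$ is an irreducible contact $R$-module and $\gamma\in F$;*
- *the twists by $\tau$ of $V(M(\alpha,\frac12),\pm1)$, where $\alpha\in F$.*

*(3) Let $J=JCK(R,d)$. The irreducible bimodules are:*

- *the $W(M)$, where $M$ is an irreducible contact $R$-module;*
- *the $W'(M(\alpha,\frac12))$, where $\alpha\in F$.*

*The bimodules in (2) and (3) are defined by their top components in Sections 6 and 7. Two of them are isomorphic only if they lie in the same family and have isomorphic $M$ and, in (2), the same second parameter.*

We begin with three lemmas on $A$. Until the end of this section, $A$ has no nontrivial $\mathfrak d$-stable ideals. Let $\mathfrak d_p$ be the restricted subalgebra of $\operatorname{Der}A$ generated by $\mathfrak d$. It is spanned by $\mathfrak d$ and the iterated $p$-th powers of any spanning set of $\mathfrak d_{\bar0}$.

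**Lemma 3.1.** *The values at $0$ of the elements of $\mathfrak d_p$ span $T$. In particular, $\pi_0$ is nondegenerate on the odd part of $\mathfrak m/\mathfrak m^2$. If $m\ge1$, then $\partial_c(a)$ is invertible for some even $c,a$.*

**Proof.** Let $\mathfrak d_*$ be the stabilizer of $\mathfrak m$ in $\mathfrak d_p$. Its codimension $(m'|n')$ satisfies $m'\le m$ and $n'\le n$. Map $A$ to the restricted module coinduced from the trivial $\mathfrak d_*$-module, by $a\mapsto(u\mapsto(ua)(0))$. The kernel is a proper stable ideal, hence zero. So $p^m2^n\le p^{m'}2^{n'}$, and equality holds.

The odd part of $\mathfrak d_p$ is that of $\mathfrak d$, and $p$-th powers of derivations preserving $\mathfrak m$ preserve $\mathfrak m$. The last two claims follow. ∎

For an $A$-module $P$ put $P^{\mathfrak m}=\{v\in P:\mathfrak mv=0\}$.

**Lemma 3.2.** *Let $y_1,\dots,y_{m+n}$ be homogeneous operators on an $A$-module $P$. Suppose that $[y_i,a]=\delta_i(a)$, where the $\delta_i$ are derivations whose values at $0$ form a basis of $T$. Then*

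$$P=\bigoplus_\kappa y^\kappa P^{\mathfrak m},$$

*where $\kappa_i<p$ for even $y_i$ and $\kappa_i\le1$ for odd $y_i$. Each $y^\kappa$ is injective on $P^{\mathfrak m}$. Consequently $\mathfrak d$ is a direct summand of the $A$-module $\operatorname{Der}A$.*

**Proof.** Let $P_k$ be the annihilator of $\mathfrak m^k$ in $P$. Then $P_{k+1}/P_k$ embeds in $\operatorname{Hom}(\mathfrak m^k/\mathfrak m^{k+1},P^{\mathfrak m})$. For $|\kappa|=k$ and $v\in P^{\mathfrak m}$, the vector $y^\kappa v$ lies in $P_{k+1}$. Its image is $\pm\kappa!$ times a dual monomial tensored with $v$. This proves the decomposition.

If $P$ is finite dimensional, it embeds in its injective hull, a free module of rank $\dim P^{\mathfrak m}$. Comparing dimensions shows that $P$ is free. By Lemma 3.1 this applies to $P=\operatorname{Der}A/\mathfrak d$, with the $y_i$ taken from $\operatorname{ad}\mathfrak d_p$. ∎

**Lemma 3.3.** *A double of type $G$ is isomorphic to $G(R,d)$, where $R=A_{\bar0}$ and $d=D|_R$.*

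**Proof.** We have $A=R+R\xi$. By Lemma 3.1, $t'$ is invertible for some $t\in R$. By Lemma 3.2, $\mathfrak d$ is generated by $D$ and $\pi(\xi,\cdot)$. Hence $\pi(f,g)=\lambda(f)g'$ for $f,g\in R$, with some $\lambda(f)\in R$. Skew symmetry gives first $\lambda(t)=0$ and then $\lambda=0$.

The element $\{\xi,\xi\}\in R$ is invertible, and invertible elements of $R$ are squares. After rescaling $\xi$ we may assume that $w=\xi x$ satisfies $w^2=1$.

Now $L(w)$ maps $Rx$ to $R\xi$ and kills $R\xi$. Since $L(w)^3=L(w)$, it kills $Rx$ as well. Thus $\{\xi,g\}=0$ for $g\in R$, which means $D(\xi)=0$ and $\pi(\xi,g)=g'\xi$. It follows that $fw\cdot gx=\{f\xi,g\}=f'g\xi$. The other products of $G(R,d)$, with $y=\xi$, are immediate. ∎

## 4. Contact Modules

Assume that $A$ has no nontrivial $\mathfrak d$-stable ideals. Let $U$ be the algebra generated by $A$ and the $\rho(a)$, with the relations of Definition 3.1. Put $\mathcal L=A\rho(A)$.

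Then $\mathcal L$ is the Lie–Rinehart superalgebra $A\oplus\Omega^1_A$ of 1-jets associated with the contact bracket [KSB], and $U$ is its enveloping algebra. The $A$-module $\mathcal L$ is free on $\rho(1),\rho(t_i),\rho(\xi_j)$. So $\operatorname{gr}U$ is its supersymmetric algebra over $A$, by Rinehart's theorem [R] with the sign rule.

**Proposition 4.1.** *The functor $M\mapsto M^{\mathfrak m}$ is an equivalence from contact modules to graded modules over a solvable Lie algebra $\mathfrak h$ of dimension $m+1$. Moreover, $\dim M=\dim A\cdot\dim M^{\mathfrak m}$.*

**Proof.** Let $e_0,\dots,e_m$ (even) and $\eta_1,\dots,\eta_n$ (odd) be an $A$-basis of $\mathcal L$. If $u\in U$ normalizes $A$, write $u(0)\in T$ for the value of the derivation $[u,\cdot]$.

Order the pairs $(j,i)$ lexicographically. Call $(j,i)$ *new* if $e_i^{p^j}(0)$ is not in the span of the values for earlier pairs.

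If $(j,i)$ is not new, there is an element
$$z=e_i^{p^j}-\sum \lambda_{j'i'}e_{i'}^{p^{j'}},\qquad z(0)=0,$$
with the sum taken over earlier new pairs. Then $z^p(0)=0$. By Jacobson's formula,
$$z^p\equiv e_i^{p^{j+1}}-\sum\lambda_{j'i'}^p\,e_{i'}^{p^{j'+1}}\pmod{\mathcal L}.$$
So $(j+1,i)$ is not new either.

The new pairs are therefore those with $j<k_i$, for some integers $k_i\ge0$. Let $z_i$ be the element $z$ for the pair $(k_i,i)$. Let $y_1,y_2,\dots$ be the $e_i^{p^j}$ with $j<k_i$, together with the $\eta_l$. By Lemma 3.1 their values form a basis of $T$.

The leading monomial of $z_i$ in $\operatorname{gr}U$ is $e_i^{p^{k_i}}$. Hence the ordered monomials $y^\kappa z^\beta$, with $\kappa$ as in Lemma 3.2 and $\beta$ arbitrary, form a basis of $U$ as a right $A$-module.

By Lemma 3.2, the functor $M\mapsto M^{\mathfrak m}=\operatorname{Hom}_U(U/U\mathfrak m,M)$ is exact and faithful, and the dimension formula holds. So $U$ is Morita equivalent to the algebra $(U/U\mathfrak m)^{\mathfrak m}$. By the same lemma, this algebra has the basis $\{z^\beta\}$.

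Let $\mathfrak k$ be the span of the $z_l$ with $k_l=0$. A commutator $[z_i,z_j]$ lies in $\mathcal L$ and has value zero. So it lies in $\mathfrak k+\mathfrak m\mathcal L$, and $\mathfrak m\mathcal L\subseteq U\mathfrak m+F$. Thus $1,z_0,\dots,z_m$ span a Lie algebra in $(U/U\mathfrak m)^{\mathfrak m}$.

The contact module $A$, with $\rho(a)=H_a$, has $\dim A^{\mathfrak m}=1$. It therefore defines a character of this Lie algebra. Let $\mathfrak h$ be the kernel. Then $(U/U\mathfrak m)^{\mathfrak m}=U(\mathfrak h)$.

It remains to prove solvability. Identify $\mathfrak k$ with the even part of the kernel of $\mathcal L/\mathfrak m\mathcal L\to T$. It is then an ideal of $\mathfrak h$ containing $[\mathfrak h,\mathfrak h]$.

The classes of the $\rho(a)$, for even $a\in\mathfrak m$ with $\mathfrak d(a)\subseteq\mathfrak m$, form a subspace of codimension one in $\mathfrak k$. Let $a,b$ be two such elements. Then $H_a(0)=0$, so $H_a\in\mathfrak m\mathfrak d$ by Lemma 3.2. Hence $[a,b]=H_a(b)+2D(a)b\in\mathfrak m^2$, and $\rho([a,b])\in\mathfrak m\mathcal L$. So $\mathfrak k$ is the sum of two abelian subalgebras, and is therefore metabelian. ∎

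Irreducible modules over solvable Lie algebras in characteristic $p>2$ are induced from characters and have dimension a power of $p$; see [SF, Chapter 5]. For $(R,d)$ everything can be made explicit.

**Proposition 4.2.** *There is a monic $p$-polynomial $\mu$ of degree $p^m$ with $\mu(d)=0$. The irreducible contact $R$-modules are the $M(\alpha,N)$ with $N$ irreducible. The isomorphism class of $M(\alpha,N)$ determines, and is determined by, $\mu(\alpha)$ and the class of $N$. The irreducible $\mathfrak s$-modules are:*

*(a) the one-dimensional modules with $s_0=\beta$ and $s_j=0$ for $j\ge1$;*

*(b) the modules with basis $v_k$, $k\in\mathbf Z/p$, and action $s_0v_k=(\beta-k)v_k$, $s_jv_k=\lambda_jv_{k+1}$. Here $\beta$ is taken modulo $\mathbf F_p$, and $(\lambda_1,\dots,\lambda_{m-1})\neq0$.*

**Proof.** Suppose a $p$-polynomial $\delta$ in $d$ has $\delta(0)=0$. Since $\delta$ commutes with $d$, its image generates a proper $d$-stable ideal. So $\delta=0$. Together with Lemma 3.1, this shows that $d,d^p,\dots,d^{p^{m-1}}$ is an $R$-basis of $\operatorname{Der}R$ and that $\mu$ exists.

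Write $Vir(f)=f\nabla+S(f)$, where $\nabla=Vir(1)$. The last two conditions of Definition 3.1 say that $[\nabla,f]=f'$ and that $S$ is a derivation from $R$ to the commutant of $R$. Thus $S(f)=\sum_j d^{p^j}(f)s_j$ for unique operators $s_j$ commuting with $R$.

The first condition becomes
$$[\nabla,S(f)]=S(f'),\qquad [S(f),S(g)]=g'S(f)-f'S(g).$$
Equivalently, the $s_j$ commute with $\nabla$ and satisfy the relations of $\mathfrak s$. So $U=R[\nabla]\otimes U(\mathfrak s)$.

The element $\mu(\nabla)$ is central. The algebra $R[\nabla]/(\mu(\nabla)-\mu(\alpha))$ has dimension $p^{2m}$ and acts irreducibly on $R$ by $\nabla=d+\alpha$. Hence it equals $\operatorname{End}R$. Since $\mu:F\to F$ is onto, the description of the irreducible contact modules follows.

In an irreducible $\mathfrak s$-module, each $s_j^p$ with $j\geq1$ is a scalar $\lambda_j^p$. If all $\lambda_j$ vanish, Lemma 2.1 gives (a). If $\lambda_i\ne0$, then each $s_js_i^{-1}$ with $j\ge1$ is central. Applying powers of $s_i$ to an eigenvector of $s_0$ gives (b). ∎

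## 5. The case of a Kantor double not of type $G$

Let $J=K(A)$ be as in Theorem 3.1 and let $V$ be irreducible. Put

$$X(c)=L(cx),\qquad Y(c,a)=[X(c),L(a)],\qquad Z(b)=[X(1),X(b)].$$

Let $\theta$ be the operator on $J$ given by $b\mapsto0$ and $bx\mapsto b$. On $J$ we have $Y(c,a)=L(\partial_ca)\theta$. The derivation $Z(b)$ acts by $a\mapsto H_ba$ and $cx\mapsto(b*c)x$, where $b*c=H_bc+D(b)c$.

From (2.2) we get

$$[Y(c,a),L(b)]=0,\qquad [Y(c,a),X(b)]=L(b\partial_ca),$$
$$[Y(c,a),Y(c',a')]=[L(c'\partial_ca),L(a')].\tag{5.1}$$

From (2.1) and (2.3) we get

$$Y(c,ab)=Y(ac,b)+Y(bc,a),\tag{5.2}$$

$$X(ab)+L(a)L(b)X(1)+X(1)L(b)L(a)=L(ab)X(1)+X(a)L(b)+X(b)L(a),\tag{5.3}$$

$$X(c)L(a)X(1)-X(1)L(a)X(c)+L(aDc)=X(ac)X(1)+L(Dc)L(a)-X(a)X(c).\tag{5.4}$$

Finally, compute $[Z(b),Y(c,a)]$ once by the derivation property and once by (5.1). This gives

$$Y(b*c,a)+Y(c,H_ba)=Y(1,b\partial_ca)+Y(b,\partial_ca).\tag{5.5}$$

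**Lemma 5.1.** *The operators $L(a)$, $a\in A$, supercommute on $V$. This holds in type $G$ as well.*

**Proof.** The commutator $[L(a),L(b)]$ vanishes on $J$, so it is a scalar on $V$. It is zero if $a,b$ have different parities. It is also zero if both are even, since it is then nilpotent.

Interchange the two $Y$'s in the last formula of (5.1). For even $a$ this gives
$$[L(c'\partial_ca),L(a')]=\pm[L(c\partial_{c'}a'),L(a)]=0.$$
So it suffices to show that the ideal $\mathfrak a=A\,\partial_A(A_{\bar0})$ contains $\mathfrak m$.

If $m\ge1$, then $\mathfrak a=A$ by Lemma 3.1. Let $m=0$, so that $n\ge2$. Given odd $\xi$, choose odd $c,\xi'$ with $\pi_0(c,\xi)=0$ and $\pi_0(c,\xi')=1$. Then $\partial_c(\xi'\xi)\equiv\pm\xi\pmod{\mathfrak m^2}$, and Nakayama's lemma applies. ∎

By (5.1) and Lemma 2.1, the $L(a)$ and $Y(c,a)$ generate a local supercommutative algebra of operators on $V$. Its character $\chi$ satisfies $\chi(L(a))=a(0)$. Put $\varphi(c,a)=\chi(Y(c,a))$. This vanishes when $c,a$ have the same parity.

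**Lemma 5.2.** *If $J$ is not of type $G$, then $\varphi=0$.*

**Proof.** If $n=0$, there is nothing to prove.

Take $a,b\in\mathfrak m$ in (5.3), commute with $L(e)$ for $e\in A$, and apply $\chi$. This gives $\varphi(\mathfrak m^2,A)=0$. Then (5.2) gives

$$\varphi(\mathfrak m,\mathfrak m^2)=0,\qquad\varphi(1,\mathfrak m^3)=0.$$

It also shows that $\varphi(1,\mathfrak m^2)=0$ whenever $\varphi(\mathfrak m,A)=0$.

Next take $a=c$ odd in (5.4), commute twice with $L(e)$ for even $e$, and apply $\chi$. The only term that survives is $\pm2\varphi(a,e)^2$. Hence $\varphi(A_{\bar1},A)=0$.

For odd $b$, formula (5.5) now reads

$$\pm\varphi(b*c,a)\pm\varphi(c,H_ba)=\varphi(1,b\partial_ca).\tag{5.6}$$

*Suppose that $n\ge2$.* Given odd $a$, choose odd $c,\xi$ with $\pi_0(c,a)=0$ and $\pi_0(\xi,c)=1$. Then $\partial_ca\in\mathfrak m$, and the second term of (5.6) is zero.

Take $b=s\xi$ with $s\in\mathfrak m$ even. Then $b*c\equiv\pm s\pmod{\mathfrak m^2}$ and $b\partial_ca\in\mathfrak m^3$. So $\varphi(s,a)=0$, and therefore $\varphi(\mathfrak m,A)=0$. Taking $b=\xi$ now gives $\varphi(1,a)=0$.

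*Suppose that $n=1$.* The skew form $\pi_0$ on the even part is nonzero, so it has rank at least $2$. Take $c,a\in\mathfrak m$ even. Then the first term of (5.6) is zero.

Given $c$, choose even $a,s\in\mathfrak m$ with $\pi_0(c,a)=0$ and $\pi_0(s,a)=1$. For $b=s\xi_1$ we have $H_ba\equiv\pm\xi_1\pmod{\mathfrak m^2}$ and $b\partial_ca\in\mathfrak m^3$. So $\varphi(c,\xi_1)=0$, and therefore $\varphi(\mathfrak m,A)=0$.

Finally take $b=\xi_1$ and $\pi_0(c,a)=1$. This gives $\varphi(1,\xi_1)=0$. ∎

**Lemma 5.3.** *If $\varphi=0$, then $V=M+Mx$ for a contact module $M$.*

**Proof.** Let $\tilde B$ be the subalgebra of the universal multiplication algebra generated by the $L(a)$ and $Y(c,a)$. Let $I$ consist of those of its elements that vanish on $J$. Both are normalized by $L(J)$.

The ideal generated by $L(\mathfrak m)$ and the $Y$'s acts nilpotently on both $J$ and $V$. So $\chi(I)=0$, and $I$ vanishes on $V$ by Lemma 2.1. In other words, relations in $\tilde B$ that hold on $J$ also hold on $V$.

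In particular $A$ acts associatively on $V$, and we write $a$ for $L(a)$. Some $\partial_c(a)$ is invertible, so $\theta$ comes from $\tilde B$ and acts on $V$. It commutes with $A$ and satisfies

$$\theta^2=0,\qquad Y(c,a)=\partial_c(a)\theta,\qquad [X(c),\theta]=c.$$

Put $X=X(1)$ and $M=\ker\theta=\theta V$. Then $V=M\oplus XM$, the operator $X$ is injective on $M$, and $X$ commutes with $A$ on $M$.

The operators $S(c)=X(c)-Xc$ supercommute with $\theta$. So they preserve $M$, and on $M$ they commute with $A$. Formula (5.3) gives $S(ac)=S(a)c+S(c)a$. Then (5.4) becomes $S(a)(X(c)-cX)=0$. Hence $S(a)S(c)M=0$, and the common kernel $M_0$ of the $S(c)$ in $M$ is a nonzero $A$-submodule.

We have
$$[Z(b),\theta]=Y(1,b),\qquad [Z(b),S(c)]=S(b*c)-S(Db)c.$$
So $Z(b)$ preserves $M_0$. For $v\in M_0$,

$$X(c)v=Xcv,\qquad X(c)Xv=Z(c)v-\tfrac12Z(1)cv\in M_0 .$$

Thus $M_0+XM_0$ is a sub-bimodule, and $M_0=M$. These formulas identify the split null extension $J+V$ with a Kantor double of $A+M$. Since it is Jordan, $M$ is a contact module. ∎

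Conversely, let $M$ be any contact module. On $V=M+Mx$ the operator $\theta$ belongs to the multiplication algebra, and $M=\theta V$. So $V$ determines $M$. Every sub-bimodule $V'$ equals $\theta V'+X\theta V'$, where $\theta V'$ is a contact submodule of $M$. Hence $V$ is irreducible exactly when $M$ is.

Together with Proposition 4.1, this proves Theorem 3.1(1).

## 6. The case $J=G(R,d)$

Write $G=G(R,d)$. The eigenvalues of $L(w)$ give the Peirce grading $V=V_{-1}+V_0+V_1$. For odd $u$ we have $L(u)=L^+(u)+L^-(u)$, with components of degrees $\pm1$, and $[L(w),L(u)]=L^+(u)-L^-(u)$. From (2.2), for even $a$ and odd $u,v$,

$$[L(a),L^-(u)]=-L^-((wa)u),\tag{6.1}$$

$$\Gamma(u,v):=2[L^+(u),L^-(v)]=[L(u),L(v)]+L(w(uv)).$$

The derivation $[L(u),L(v)]$ kills $w$ and so has degree $0$. Hence $[L^\pm(u),L^\pm(v)]=0$.

Let $V$ be irreducible. The operators $L(G_{\bar0})$ commute on $V$, because their commutators vanish on $G$ and are nilpotent. By Lemma 5.1, $[L(fy),L(gy)]=0$.

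Put $\Omega(f)=[L(x),L(fy)]$. Then (2.1) gives $[L(fx),L(gx)]=Z(fg)$ and $[L(fx),L(gy)]=\Omega(fg)$. Therefore

$$\begin{aligned}\Gamma(fx,gx)&=Z(fg)+L((f'g-fg')w),&\Gamma(fy,gy)&=0,\\ \Gamma(fx,gy)&=\Omega(fg)-L(fg),&\Gamma(fy,gx)&=\Omega(fg)+L(fg).\end{aligned}\tag{6.2}$$

On $G$, the derivation $\Omega(f)$ sends $gx$ to $f'gy$ and kills $R+Rw+Ry$. The derivation $Z(f)$ acts by

$$g\mapsto-2fg',\qquad gw\mapsto-2fg'w,$$
$$gx\mapsto(f'g-2fg')x,\qquad gy\mapsto-(f'g+2fg')y.$$

So the $L(f)$, $L(fw)$ and $\Omega(f)$ commute with one another, and

$$[Z(f),Z(g)]=Z([f,g]),$$
$$[Z(f),L(g)]=-2L(fg'),\qquad [Z(f),\Omega(g)]=-2\Omega(fg').\tag{6.3}$$

The element $\Omega(1)$ is central. Let $\gamma$ be its value on $V$. On $V_1$ we have $L(fw)=L(f)$. Thus $\mathfrak g(G)_0$ acts on $V_1$ through the operators $Z(f)$, $L(f)$ and $\Omega(f)$.

**Lemma 6.1.** *If $V_1\ne0$, then $V_1$ is an irreducible contact $R$-module with $\rho=Z$, and $\Omega(f)=\gamma L(f)$ on $V_1$.*

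**Proof.** Put $\sigma(f)=L(f+fw)$. For odd $u$, write $\sigma_fu=fu+(fw)u$. So $\sigma_fx=fx+f'y$ and $\sigma_fy=fy$. By (6.1),
$$[\sigma(f),L^-(u)]=-L^-(\sigma_fu).$$

By the Peirce rules, $\sigma(f)$ equals $2L(f)$ on $V_1$, is multiplicative in $f$ on $V_0$, and vanishes on $V_{-1}$. Apply the second fact to $L^-(u)V_1$ and the third to $L^-(u)L^-(v)V_1$. On $V_1$ we obtain

$$L^-(\sigma_{fg}u)=L^-(\sigma_fu)L(g)+L^-(\sigma_gu)L(f)+L^-(u)\big(L(fg)-2L(f)L(g)\big),\tag{6.4}$$

$$2L^-(u)L^-(v)L(f)=L^-(\sigma_fu)L^-(v)+L^-(u)L^-(\sigma_fv).\tag{6.5}$$

Define $\hat v$ by $L^-(\hat v)=[\Gamma(v',u),L^-(v)]$. Since the $L^+$ kill $V_1$, on $V_1$ we have

$$4L^+(u')L^+(v')L^-(u)L^-(v)=\Gamma(u',\hat v)+\Gamma(u',v)\Gamma(v',u)-\Gamma(u',u)\Gamma(v',v).\tag{6.6}$$

If $v'=x$ and $u\in Ry$, then $\hat v\in Ry$. So for $f,g,k,l\in R$,

$$4L^+(fy)L^+(x)L^-(gy)L^-(kx+ly)=\big(\Omega(fk)+L(fk)\big)\big(\Omega(g)-L(g)\big).\tag{6.7}$$

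By Lemmas 2.2 and 2.1, the $L(f)$ and $\Omega(f)$ generate a local algebra on $V_1$. Its character $\chi$ satisfies $\chi(L(f))=f(0)$.

Apply $L^+(x)$ to (6.4) with $u=y$ and $f,g\in\mathfrak m$. This gives $\chi(\Omega(\mathfrak m^2))=0$.

Now apply $L^+(fy)L^+(x)$ to (6.5) with $u=y$, $v=x$ and $f\in\mathfrak m$. By (6.7),

$$0=\chi(\Omega(f))^2+(\gamma-1)\chi(\Omega(f^2)).$$

Hence $\chi(\Omega(\mathfrak m))=0$.

The operators $L(fg)-L(f)L(g)$ and $\Omega(f)-\gamma L(f)$ therefore lie in $\ker\chi$. By (6.3) their span is normalized by the $Z(k)$. So they vanish, by Lemma 2.1.

Finally, $\Gamma(x,\sigma_fx)=Z(f)+(\gamma-2)f'$ on $V_1$. Applying $L^+(x)$ to (6.4) with $u=x$ gives
$$Z(fg)=Z(f)g+Z(g)f-Z(1)fg.$$
By (6.3), this is equivalent to the last condition of Definition 3.1. The other two conditions are contained in (6.3). ∎

By Lemma 2.2, the pair $(M,\gamma)$ with $M=V_1$ determines $V$. We denote this bimodule by $V(M,\gamma)$. Section 8 shows that it exists for every irreducible $M$ and every $\gamma$.

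The components $V_1$ and $V_{-1}$ cannot both vanish. Otherwise all $L^\pm(u)$ would be zero, whereas $\Gamma(y,x)-\Gamma(x,y)=2$.

Twisting by $\tau$ interchanges $V_1$ and $V_{-1}$, preserves the $Z(f)$, and replaces $\gamma$ by $-\gamma$. So the remaining irreducible bimodules are the twists of those $V(M,\gamma)$ that have $V_{-1}=0$.

**Lemma 6.2.** *The bimodule $V(M,\gamma)$ has $V_{-1}=0$ if and only if $\gamma=\pm1$ and $M\cong M(\alpha,\frac12)$ for some $\alpha$.*

**Proof.** The dual of a bimodule is a bimodule, with $L(u)$ acting by the supertranspose. Inner derivations then act by minus the transpose. Duality therefore preserves the condition $V_{-1}=0$ and replaces $\gamma$ by $-\gamma$. It takes $Vir(f)=f\nabla+\beta f'$ to an action of the same form with $1-\beta$ in place of $\beta$. So it permutes the classes of the modules $M(\alpha,\frac12)$.

Suppose that $V_{-1}=0$. Then (6.7) gives $\gamma^2=1$, and by duality we may assume that $\gamma=1$. In (6.6) take $u'=y$, $v'=x$, $u=fx$ and $v=x$. By (6.1) and (6.2), $\hat v=2f'x$. We get

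$$0=4f'+2(Z(f)-f')-2fZ(1).$$

So $Vir(f)=fVir(1)+\frac12f'$, and $M\cong M(\alpha,\frac12)$ by Proposition 4.2.

For the converse we adjoin a square-zero element, as in [MZ4]. Let $\tilde R=R+R\nu$, where $\nu^2=0$ and $\nu'=\alpha\nu$. In $JCK(\tilde R,d)$, the subspace

$$P_\alpha=R\nu(w_2+w_3)+R\nu(x_2+x_3)$$

is a $G$-bimodule. The multiplication table shows that $L(w)$ is $0$ on the first summand and $-1$ on the second. It also shows that $\Omega(f)=-L(f)$ on the second summand, and that $-\frac12Z(f)$ acts there as $f(d+\alpha)+\frac12f'$.

So the twist of $P_\alpha$ by $\tau$ has zero component of degree $-1$, and has $V(M(\alpha,\frac12),1)$ as a subquotient. Duality gives the case $\gamma=-1$. ∎

Apart from the existence of $V(M,\gamma)$, this proves Theorem 3.1(2).

## 7. The case $J=JCK(R,d)$

Put $w_\pm=w_2\pm w_3$ and $x_\pm=x_2\pm x_3$. Then $J$ has the $\mathbf Z$-grading

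$$J^0=G,\qquad J^{\pm1}=Rw_\pm+Rx_\pm .$$

The multiplication table gives

$$w_+w_-=2,\qquad wx_\pm=\mp x_\pm,\qquad yw_\pm=\pm x_\pm,$$
$$fx_\pm\cdot gx=fgw_\pm,\qquad fw_\pm\cdot gx=f'gx_\pm .$$

The degree operator of this grading is $h=-\Omega(1)$. Applying (2.1) to $w_2,x,x_3$ gives $h=-[L(w_2),L(w_3)]$.

Every unital bimodule over $F+Fw_2+Fw_3\cong H_2(F)$ is a direct sum of regular and one-dimensional bimodules [J, Chapter VII]. Hence every $J$-bimodule is the sum $V^{-1}+V^0+V^1$ of eigenspaces of $h$, and $V^1\cong V^{-1}$ as vector spaces. Since $p\geq5$, this grading is compatible with the grading of $\mathfrak g(J)$.

If $V\ne0$, then $V^1\ne0$. Otherwise $L(J^{\pm1})$ would vanish on $V$, whereas (2.2) gives $[[L(w_+),L(x_-)],L(x)]=2$.

**Lemma 7.1.** *The degree zero part of $\mathfrak g(J)$ is $L(G)+[L(G),L(G)]$.*

**Proof.** Let $a\in J^{-1}$, $b\in J^1$ and $q\in G$. By (2.1),

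$$[L(a),L(bq)]\equiv\pm[L(aq),L(b)]\pmod{[L(G),L(G)]},$$

with the sign $+$ when $q$ is even.

Take $q=w$. Then $[L(a),L(b)]\equiv0$ whenever $a$ and $b$ are eigenvectors of $L(w)$ with different eigenvalues. The only case left is $a\in Rw_-$, $b\in Rw_+$. Here take $q=x$:

$$[L(fw_-),L(gw_+)]=[L(fw_-),L(gx_+\cdot x)]\equiv\pm[L(f'x_-),L(gx_+)]\equiv0 .\qquad ∎$$

Let $V$ be irreducible. By Lemmas 2.2 and 7.1, $V^1$ is an irreducible $G$-bimodule with $\gamma=-1$, and it determines $V$. By Section 6 there are two possibilities.

1. $V^1\cong V(M,-1)$. We write $V=W(M)$.
2. $V^1$ is the twist by $\tau$ of $V(M(\alpha,\frac12),1)$. We write $V=W'(M(\alpha,\frac12))$.

The second family exists. Indeed, the bimodule $J\nu\subset JCK(\tilde R,d)$ has top component $P_\alpha$, so Lemma 2.2(ii) applies.

## 8. Induced bimodules

It remains to construct $V(M,\gamma)$ and $W(M)$. Let $J=JCK(R,d)$, let $\mathfrak L=sl_2\otimes J\oplus\mathfrak D$, and identify $L(u)$ with $E_0\otimes u$.

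The table shows that $[L(G_{\bar0}),L(G_{\bar0})]$ and $[L(Ry),L(Ry)]$ vanish in $\mathfrak D$. So (6.2) and (6.3) hold in $\mathfrak L$.

Set

$$J_*=R+\sum_i Rw_i+\sum_i Rx_i+\mathfrak mx,\qquad \mathfrak D_*=[L(J_*),L(J_*)]+Z(\mathfrak m).$$

Then $J_*$ is a subalgebra of codimension $(0|1)$, and $\mathfrak D_*$ preserves it. So $\mathfrak L_*=sl_2\otimes J_*\oplus\mathfrak D_*$ is a subalgebra of $\mathfrak L$.

**Lemma 8.1.** *(i) The space $\mathfrak L/\mathfrak L_*$ has a basis consisting of the even element $Z(1)$ and the six odd elements*
$$E_\pm\otimes x,\qquad L^\pm(x),\qquad [L(x),L(w_\pm)].$$

*(ii) There is a homomorphism from $\mathfrak L_*$ to $(\mathfrak m/\mathfrak m^2,[\,,])$ that sends $Z(f)$ to $f$ and kills $sl_2\otimes J_*+[L(J_*),L(J_*)]$.*

**Proof.** (i) By (2.1), $[L(x),L(ab)]\in\mathfrak D_*$ whenever $a,b,xa,xb\in J_*$. This applies to $a,b\in\mathfrak m+\sum Rw_i+\sum Rx_i$. Such products span $R+\sum\mathfrak mw_i+\sum Rx_i$. Hence $\mathfrak D/\mathfrak D_*$ is spanned by $Z(1)$ and the $[L(x),L(w_i)]$.

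No nontrivial combination of these elements preserves $J_*$. Indeed, $Z(1)(fx)=-2f'x$, and $[L(x),L(w_i)]w_j=\pm\delta_{ij}x$.

(ii) The subspace to be killed is an ideal of $\mathfrak L_*$, and $\mathfrak m^2$ is an ideal of $(\mathfrak m,[\,,])$. Among the even commutators $[L(a),L(b)]$ of basis elements with coefficients in $J_*$, only the $[L(fx),L(gx)]$ with $f,g\in\mathfrak m$ act nontrivially on $R$. These act as $-2fg\,d$. Since $Z(f)$ acts as $-2f\,d$, an element $Z(f)$ of the ideal has $f\in\mathfrak m^2$. ∎

Consider weights for the commuting elements $L(1)$, $L(w)$, $h$. The element $Z(1)$ has weight $0$. The six odd elements have weights $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, in the order listed. Let $\zeta_i$ be the one of weight $\varepsilon_i$.

For $f\in\mathfrak m$ and $g\in R$ we have, modulo $\mathfrak L_*$,

$$[Z(f),\zeta_i]\equiv f'(0)\zeta_i,\qquad [\Omega(g),\zeta_1]\equiv[\Omega(g),\zeta_2]\equiv0,\qquad [\Omega(g),\zeta_3]\equiv-g(0)\zeta_3.\tag{8.1}$$

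These follow from
$$Z(f)x=f'x,\quad \Omega(g)x=g'y,\quad \Omega(g)w_+=-gw_+,\quad Z(f)w=Z(f)w_+=\Omega(g)w=0.$$

**Proposition 8.1.** *The bimodules $W(M)$ and $V(M,\gamma)$ exist for every irreducible contact $R$-module $M$ and every $\gamma\in F$.*

**Proof.** The operators $\rho(\mathfrak m)$ preserve $M^{\mathfrak m}$. The operators $\rho(\mathfrak m^2)$ kill it, because $\rho(fg)=\rho(f)g+\rho(g)f-\rho(1)fg$. So $M^{\mathfrak m}$ is a module over $\mathfrak m/\mathfrak m^2$. The functional $f\mapsto f'(0)$ is a character of this Lie algebra.

*Construction of $W(M)$.* Let $N$ be $M^{\mathfrak m}$ twisted by the character $-3f'(0)$. By Lemma 8.1(ii) it is an $\mathfrak L_*$-module. Form

$$P=U(\mathfrak L)\otimes_{U(\mathfrak L_*)}N .$$

By Lemma 8.1(i), all weights of $P$ lie in $\{-1,0,1\}^3$. So $P_1$ is a $J$-bimodule, by (TKK). The weight space of $\varepsilon_1+\varepsilon_2+\varepsilon_3$ is

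$$P^{\rm top}=\bigoplus_{k\ge0}Z(1)^kN',\qquad N'=\zeta_1\zeta_2\zeta_3N .$$

Let $\mathfrak a$ be the span of the $Z(f)$, $\Omega(f)$, $L(f)$ and $L(fw)$. These four copies of $R$ are independent in $\mathfrak L$. Put $\mathfrak a_*=\mathfrak a\cap\mathfrak L_*$, a subalgebra complementary to $FZ(1)$.

The space $N'$ is the part of $P^{\rm top}$ of Poincaré–Birkhoff–Witt degree at most $3$, and no smaller degree occurs. So $N'$ is an $\mathfrak a_*$-module, namely the tensor product of $N$ with the three lines $F\zeta_i\subset\mathfrak L/\mathfrak L_*$. Moreover, $P^{\rm top}$ is the $\mathfrak a$-module induced from $N'$.

By (8.1), $N'\cong M^{\mathfrak m}$ as a module over the $Z(f)$, $f\in\mathfrak m$, and $\Omega(g)$ acts on it as $-g(0)$. Each $L(g)$ acts on $N'$ as a scalar. This scalar is $g(0)$, since $L(\mathfrak m)$ is nilpotent on a Jordan bimodule. Also $L(gw)=L(g)$ on $P^{\rm top}$, by the Peirce rules.

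Make $M$ an $\mathfrak a$-module by $Z=\rho$, $L(g)=L(gw)=g$ and $\Omega(g)=-g$. The inclusion $M^{\mathfrak m}\subset M$ then extends to a surjection $P^{\rm top}\to M$.

Now apply Lemma 2.2(ii) twice. First, $V(M,-1)$ is a subquotient of the $G$-bimodule $(P_1)^1$. Then $W(M)$ is a subquotient of $P_1$.

*Construction of $V(M,\gamma)$.* Let $\mathfrak L^0$ and $\mathfrak L_*^0$ be the centralizers of $h$ in $\mathfrak L$ and $\mathfrak L_*$. The subalgebra $\mathfrak L^0$ contains $sl_2\otimes G$. The quotient $\mathfrak L^0/\mathfrak L^0_*$ has the basis $Z(1)$, $E_\pm\otimes x$, $L^\pm(x)$.

The line $F\zeta_3$ is the $1$-eigenspace of $h$ in $\mathfrak L/\mathfrak L_*$. So $\mathfrak L_*^0$ acts on it by a character $\lambda$. This character kills $L(1)$ and $L(w)$, and by (8.1),
$$\lambda(Z(f))=f'(0),\qquad \lambda(\Omega(g))=-g(0).$$

Twist $M^{\mathfrak m}$ by $(\gamma-2)f'(0)$, regard it as an $\mathfrak L_*^0$-module, and twist again by $-\gamma\lambda$. Call the result $N$, and induce it to $\mathfrak L^0$. By (TKK), the component of degree $1$ is a $G$-bimodule.

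Its top Peirce component is induced from the $\mathfrak a_*$-module $\zeta_1\zeta_2N$. This module is $M^{\mathfrak m}$, with $L(g)=L(gw)=g(0)$ and $\Omega(g)=\gamma g(0)$. As before, the top component maps onto $M$, now with $\Omega=\gamma L$. Lemma 2.2(ii) gives $V(M,\gamma)$. ∎

The proof of Theorem 3.1 is now complete.

## References

[BEM] E. Barreiro, A. Elduque and C. Martínez, Derivations of the Cheng-Kac Jordan superalgebras, *J. Algebra* **338** (2011).

[CK] N. Cantarini and V. G. Kac, Classification of linearly compact simple Jordan and generalized Poisson superalgebras, *J. Algebra* **313** (2007).

[FS] O. Folleco Solarte and I. Shestakov, Irreducible representations of the simple Jordan superalgebra of Grassmann Poisson bracket, *J. Algebra* **455** (2016).

[J] N. Jacobson, *Structure and Representations of Jordan Algebras*, Amer. Math. Soc., 1968.

[K] V. G. Kac, Classification of simple Z-graded Lie superalgebras and simple Jordan superalgebras, *Comm. Algebra* **5** (1977).

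[Ka] I. L. Kantor, Jordan and Lie superalgebras determined by a Poisson algebra, *Amer. Math. Soc. Transl. (2)* **151** (1992).

[KM] D. King and K. McCrimmon, The Kantor construction of Jordan superalgebras, *Comm. Algebra* **20** (1992).

[KS] I. Kashuba and V. Serganova, Representations of simple Jordan superalgebras, *Adv. Math.* **370** (2020).

[KSB] Y. Kerbrat and Z. Souici-Benhammadi, Variétés de Jacobi et groupoïdes de contact, *C. R. Acad. Sci. Paris* **317** (1993).

[MMZ] C. Martínez, O. Mathieu and E. Zelmanov, Cuspidal modules over superconformal algebras of rank ≥ 1, arXiv:2505.20974.

[MSZ] C. Martínez, I. Shestakov and E. Zelmanov, Jordan bimodules over the superalgebras P(n) and Q(n), *Trans. Amer. Math. Soc.* **362** (2010).

[MZ1] C. Martínez and E. Zelmanov, Simple finite-dimensional Jordan superalgebras of prime characteristic, *J. Algebra* **236** (2001).

[MZ2] C. Martínez and E. Zelmanov, Specializations of Jordan superalgebras, *Canad. Math. Bull.* **45** (2002).

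[MZ3] C. Martínez and E. Zelmanov, Representation theory of Jordan superalgebras I, *Trans. Amer. Math. Soc.* **362** (2010).

[MZ4] C. Martínez and E. Zelmanov, Irreducible representations of the exceptional Cheng-Kac superalgebra, arXiv preprint, April 2012.

[R] G. S. Rinehart, Differential forms on general commutative algebras, *Trans. Amer. Math. Soc.* **108** (1963).

[RZ] M. Racine and E. Zelmanov, Simple Jordan superalgebras with semisimple even part, *J. Algebra* **270** (2003).

[SF] H. Strade and R. Farnsteiner, *Modular Lie Algebras and Their Representations*, Marcel Dekker, 1988.

[T] M. Trushina, Modular representations of the Jordan superalgebras D(t) and K₃, *J. Algebra* **320** (2008).

[Ti] J. Tits, Une classe d'algèbres de Lie en relation avec les algèbres de Jordan, *Indag. Math.* **24** (1962).
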